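\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jv}{\langle v\rangle}
\begin{document}

\title{Instability of standing waves and growth of Sobolev norms\\ for subcubic nonlinear Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonlinear Dirac equation
\[
i\partial_t\psi=-i\alpha\cdot\nabla\psi+m\beta\psi-|x|^{-b}\bigl(|\psi|^{q-2}-\nu|\psi|^{p-2}\bigr)\psi\quad\text{in }\R^3,
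\]
where $0\le b<1$, $2<q<4-2b$, $p>q$ and $\nu\in\R$. We prove that every bounded standing wave with frequency in $(-m,m)$ is orbitally unstable in the energy space. This includes the zero solution and the normalized ground states of small mass. Perturbations of size $T^{-r}$ in any $H^k$ force the $H^s$ norm to exceed any given power of $T$ at time $T$, for any $s>0$, provided the solution exists up to that time. For $q<3-b$ we prove that it does. For a generic perturbation, no global solution is polynomially bounded in any $H^s$. When $b=0$, the cubic threshold $q=4$ and the exponent of the instability time are sharp. The instability also holds for the subcubic Soler model, including solitary waves known to be spectrally stable.
\end{abstract}

\section{Introduction}
This paper concerns the stability of standing waves for the nonlinear Dirac equation
\begin{equation}\label{eq:main}
i\partial_t\psi=H_0\psi-|x|^{-b}g(\psi),\qquad H_0=-i\alpha\cdot\nabla+m\beta,
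\end{equation}
for spinors $\psi(t,\cdot):\R^3\to\C^4$. Here $\alpha_1,\alpha_2,\alpha_3,\beta$ are the Dirac matrices, $\ip\cdot\cdot$ is the real part of the Hermitian product of $\C^4$, and
\[
g(\psi)=f\bigl(\ip{J\psi}{\psi}\bigr)J\psi,\qquad f(S)=|S|^{\frac{q-2}2}-\nu|S|^{\frac{p-2}2}.
\]
Our standing assumptions are
\[
m>0,\quad 0\le b<1,\quad 2<q<p<\infty,\quad \nu\in\R,\quad J\in\{I_4,\beta\}.
\]
The choice $J=I_4$ gives $g(\psi)=(|\psi|^{q-2}-\nu|\psi|^{p-2})\psi$. The choice $J=\beta$ gives the Soler model \cite{Soler}. The nonlinearity is cubic at the origin when $q=4$.

Standing waves $e^{-i\mu t}u(x)$ with given frequency were constructed in \cite{CV,ES}. Normalized solutions, for which $\norm u_2$ is given instead, were obtained in \cite{DYZ,CZN,CDGW,CDG,WC1}. Our starting point is the work of Wang and Chang \cite{WC2}, who treat $J=I_4$, $\nu=1$, $b>0$ and $2<q<3-b$. For every small mass they find a standing wave with $u\in H^1\cap L^\infty$ and $\mu\in(0,m)$ by minimizing a reduced energy. They also show that these waves converge, after rescaling, to the ground states of a mass-subcritical Schr\"odinger equation.

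For Schr\"odinger equations, a principal reason for prescribing the mass is that energy minimizers are orbitally stable \cite{CL,GS}. One would like to know whether their Dirac counterparts are stable as well. The Dirac energy has infinite Morse index, so the variational argument does not apply. Orbital stability is known for the integrable massive Thirring model \cite{PS}. Asymptotic stability is known under spectral and symmetry hypotheses \cite{BCu,CPS}. For the three-dimensional Soler model, small solitary waves are linearly unstable in the charge-supercritical case \cite{CGG}. Boussa\"id and Comech \cite{BC} proved that they are spectrally stable when $q\le\frac{10}3$ is close to $\frac{10}3$. To our knowledge, the nonlinear stability of the waves in \cite{BC,WC2} has not been decided.

For the cubic equation, small data in $H^s$, $s>1$, give global solutions that remain small \cite{MNO}; see \cite{EV} for higher powers and \cite{BH} for $s=1$. Growth of Sobolev norms is known for some other Hamiltonian equations, such as the Schr\"odinger equation on the torus \cite{CKSTT}, the Szeg\H o equation \cite{GG} and the half-wave equation \cite{Chen}.

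We show that below the cubic power the stability question has a negative answer. We first fix the terminology. A \emph{standing wave} is a solution $e^{-i\mu t}u$ of \eqref{eq:main} with $|\mu|<m$ and $u\in H^1\cap L^\infty$. We allow $u=0$. If $J=\beta$, we also require $|\ip{\beta u}u|\ge c|u|^2$ near infinity for some $c>0$, as is the case for the waves in \cite{BC}.

A \emph{solution on $[0,T]$} is a function $\psi\in C([0,T];L^2_{\rm loc})$ that is locally bounded on $[0,T]\times(\R^3\setminus\{0\})$ and satisfies \eqref{eq:main} there in the sense of distributions. If $J=I_4$ and $|g(\xi)|\le C(1+|\xi|^2)$, we require only $L^3_{\rm loc}$ in place of local boundedness. In that case every distributional solution in $C([0,T];H^{\frac12})$ is included. Set
\[
r_q:=\frac{1-b}{q-2}-\frac12 .
\]
Then $r_q>0$ exactly when $q<4-2b$, and $r_q>\frac12$ exactly when $q<3-b$.

\begin{theorem}\label{thm:main}
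Let $2<q<4-2b$, and let $e^{-i\mu t}u$ be a standing wave. Fix an integer $k\ge2$ and numbers $s>0$, $K>0$ and $0<r<r_q$.
\begin{itemize}
\item[\rm(i)] For every sufficiently large $T$ there is $\phi_T\in C_c^\infty(\R^3;\C^4)$ with $\norm{\phi_T}_{H^k}\le T^{-r}$ such that every solution on $[0,T]$ with $\psi(0)=u+\phi_T$ satisfies
\[
\norm{\psi(T)}_{H^s}\ge T^K .
\]
\item[\rm(ii)] If $J=I_4$, $q<3-b$ and $r<r_q-\frac12$, then $\phi_T$ can be chosen so that such a solution exists in $C([0,T];H^1\cap L^\infty)$ and satisfies
\[
\sup_{0\le t\le T}\norm{\psi(t)-e^{-i\mu t}u}_{L^2\cap L^\infty}\le T^{-r}.
\]
\end{itemize}
\end{theorem}

Thus no standing wave is orbitally stable in the energy space $H^{\frac12}$. The same is true of any bounded set that contains one, such as a set of constrained minimizers. Part (ii) covers all the normalized solutions of \cite{WC2}, and part (i) covers the three-dimensional spectrally stable waves of \cite{BC} with pure power nonlinearity. The next result says that this behavior is generic.

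\begin{theorem}\label{thm:generic}
Let $2<q<4-2b$, let $e^{-i\mu t}u$ be a standing wave, and let $k\ge2$ be an integer. There is a dense $G_\delta$ set $\mathcal G\subset H^k(\R^3;\C^4)$ such that every solution on $[0,\infty)$ with $\psi(0)\in u+\mathcal G$ satisfies
\[
\limsup_{t\to\infty}\,t^{-K}\norm{\psi(t)}_{H^s}=\infty\qquad\text{for all }s>0,\ K>0.
\]
\end{theorem}

In particular, small data scattering in $H^s$ fails for every subcubic power when $b=0$. In that case the bounds on $q$ and $r$ are optimal for the zero solution.

\begin{theorem}\label{thm:sharp}
Let $b=0$, $J=I_4$ and $\frac32<s<\min\{2,q-\frac12\}$. Let $T(\delta)$ be the supremum of all $T$ such that every datum with $\norm{\psi_0}_{H^s}\le\delta$ has a solution in $C([0,T];H^s)$ of norm at most $1$. If $q\ge4$, then $T(\delta)=\infty$ for small $\delta$. If $2<q<4$, then
\[
T(\delta)=\delta^{-\frac{2(q-2)}{4-q}+o(1)}\qquad\text{as }\delta\to0^+ .
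\]
\end{theorem}

The lower bounds on $T(\delta)$ follow from the method of \cite{EV,MNO}. The new part is the upper bound.

\begin{remark}
If $J=\beta$ or $q\ge3-b$, we construct the solution only in a backward light cone, where it is unique and where the growth occurs. It might break down outside that cone before time $T$, which also contradicts orbital stability. Our perturbations are supported far from the center of the standing wave. We do not decide stability in $L^2$, or stability under perturbations that are small in strongly weighted norms.
\end{remark}

The mechanism is a parametric resonance. A weak background containing both frequencies $e^{\pm imt}$ couples high-frequency waves of positive and negative energy that travel on the same light ray. These waves can grow together without changing the energy. If the background has amplitude $\eta$ along a ray of length $T$, at distance about $T$ from the origin, the logarithm of the gain is of order $T^{1-b}\eta^{q-2}$. We use a converging beam whose focus moves along the ray at the speed of light. Its $L^2$ norm is only slightly larger than $\eta T^{\frac12}$. Small norm and large gain are therefore compatible when $q<4-2b$.

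Several ingredients come from other problems. Resonant instability of WKB solutions to semilinear hyperbolic systems was studied by Lu and Texier \cite{LT}, for oscillations of large amplitude and short times. Approximate solutions of high order are used as in Grenier \cite{Grenier}, and the fast phase is treated as an independent variable as in \cite{JMR}. The beam is modeled on the focus wave modes of \cite{Britt}, and amplification by a moving focus has been proposed in laser physics \cite{Turnbull}. The passage from Theorem~\ref{thm:main} to Theorem~\ref{thm:generic} is a Baire argument of the kind used in \cite{Hani,GG}.

Section~\ref{sec:prelim} contains preliminary estimates and states the main proposition, which is local to a light cone. Section~\ref{sec:beam} constructs the beam, and Section~\ref{sec:amp} constructs the amplified wave and an exact solution. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof1}, and the other two theorems in Section~\ref{sec:proof2}.

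\section{Functional setting and reduction to a light cone}\label{sec:prelim}
The substitution $\psi(t,x)=m^{\frac{1-b}{q-2}}\widetilde\psi(mt,mx)$ reduces \eqref{eq:main} to the case $m=1$, with a different $\nu$. The resulting constants are absorbed by increasing $r$ and $K$ slightly, so we assume $m=1$. With the Pauli matrices $\sigma_j$, we take
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.
\]
Put $\D=i\partial_t-H_0$ and $\D'=i\partial_t+H_0$, so that $\D\D'=-(\Box+1)$ with $\Box=\partial_t^2-\Delta$. We consider
\begin{equation}\label{eq:W}
\D\psi+W(x)g(\psi)=0
\end{equation}
for various real weights $W$. The symbol $\partial^n$ denotes any derivative of order $n$ in $(t,x)$.

Write $S(\xi)=\ip{J\xi}\xi$. On the set $\{S>0\}$ the map $g$ is smooth, and its real differential is
\begin{equation}\label{eq:Dg}
Dg(\xi)\xi'=f(S(\xi))J\xi'+2f'(S(\xi))\ip{J\xi}{\xi'}J\xi .
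\end{equation}
Since $J$ is Hermitian and $J\xi\perp iJ\xi$, this gives
\begin{equation}\label{eq:sym}
|\ip{iDg(\xi)\xi'}{\xi'}|\le|f'(S(\xi))|\,|\xi|^2|\xi'|^2 .
\end{equation}
Moreover, $g(\Gamma\xi)=\Gamma g(\xi)$ for every unitary matrix $\Gamma$ commuting with $J$.

\subsection{Uniqueness and decay}

\begin{lemma}\label{lem:unique}
Let $\psi,\psi^\sharp$ be solutions of \eqref{eq:W} in a cone $\{0\le t\le T,\ |x-x_0|\le L-t\}$ that avoids the singularity of the weight. Suppose that they agree at $t=0$ and that $\psi^\sharp$ is bounded. If $\inf S(\psi^\sharp)>0$, or if $J=I_4$ and $\psi$ is bounded, then $\psi=\psi^\sharp$ in the cone.
\end{lemma}

\begin{proof}
Let $\xi=\psi-\psi^\sharp$. Since $\xi\in L^3$ and $g(\psi)\in L^{\frac32}$ in the cone, mollification gives
\[
\partial_t|\xi|^2+\operatorname{div}\ip{\alpha\xi}\xi=2W\ip{i(g(\psi)-g(\psi^\sharp))}\xi .
\]
If $\psi$ is bounded, either hypothesis gives $|g(\psi)-g(\psi^\sharp)|\le C|\xi|$. Otherwise $J=I_4$, the function $f(|\psi|^2)$ grows at most linearly in $|\psi|$, and $|\psi^\sharp|$ is bounded below. Then $|f(|\psi|^2)-f(|\psi^\sharp|^2)|\le C|\xi|$, and
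\[
\ip{i(g(\psi)-g(\psi^\sharp))}\xi=\bigl(f(|\psi|^2)-f(|\psi^\sharp|^2)\bigr)\ip{i\psi^\sharp}\xi .
\]
In all cases the right-hand side of the first identity is at most $C|\xi|^2$. As $|\ip{\alpha\xi}\xi|\le|\xi|^2$, integration over the cone and Gronwall's inequality give $\xi=0$.
\end{proof}

\begin{lemma}\label{lem:decay}
Every standing wave satisfies $\norm u_{H^2(|x|>L)}=O(L^{-N})$ as $L\to\infty$, for all $N$.
\end{lemma}

\begin{proof}
Outside the unit ball, $u$ and $H_0u$ belong to $L^4$. By elliptic regularity $u\in W^{1,4}$ near infinity, so $u(x)\to0$. Hence $|(H_0-\mu)u|\le o(1)|u|$ as $|x|\to\infty$. Apply $\norm{(H_0-\mu)\phi}_2\ge(1-|\mu|)\norm\phi_2$ to $u$ multiplied by a cutoff that vanishes for $|x|\le L$ and equals $1$ for $|x|\ge2L$. We obtain
\[
\norm u_{L^2(|x|>2L)}\le o(1)\norm u_{L^2(|x|>L)},
\]
which gives the claimed decay in $L^2$. On a cone $\{|S(\xi)|\ge c|\xi|^2\}$, the map $g$ agrees with a $C^1$ map. Thus $|\nabla g(u)|\le C|\nabla u|$ near infinity. We conclude by applying $\norm\phi_{H^{j+1}}=\norm{H_0\phi}_{H^j}$, $j=0,1$, to cutoffs of $u$.
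\end{proof}

\subsection{Small solutions}
In this subsection $J=I_4$ and $\frac32<s<\min\{2,q-\frac12\}$. The next lemma is a composition estimate of Bourdaud--Meyer type \cite{BM}; see also \cite{PT}. We prove it using intervals of monotonicity, as in \cite{BLS}.

\begin{lemma}\label{lem:comp}
If $\norm\psi_\infty\le1$, then $\norm{g(\psi)}_{H^s}\le C\norm\psi_\infty^{q-2}\norm\psi_{H^s}$.
\end{lemma}

\begin{proof}
Put $\varsigma=s-1$ and $d=\min\{q-2,\frac12\}$, so that $d\le\frac12<\varsigma<d+\frac12$. For an interval $I$, let
\[
[F]_I^2=\iint_{I\times I}\frac{|F(x)-F(y)|^2}{|x-y|^{1+2\varsigma}}\,dx\,dy .
\]
By the theorems of Plancherel and Fubini, it suffices to prove $[Dg(F)F']_\R\le CL^{q-2}[F']_\R$ for $F\in H^s(\R;\C^4)$ with $|F|\le L\le1$. Since $|Dg(F)|\le CL^{q-2}$, we need only estimate
\[
\iint D_y(x)^2|F'(x)|^2\frac{dx\,dy}{|y|^{1+2\varsigma}},\qquad D_y(x)=|Dg(F(x+y))-Dg(F(x))| .
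\]
On the set where $|F'(x)|\le\int_0^1|F'(x+ty)-F'(x)|\,dt$, Minkowski's inequality gives the required bound. On its complement, $|F(x+y)-F(x)|\le2|yF'(x)|$, and therefore
\[
D_y(x)\le CL^{q-2-d}\min\bigl\{|F(x)|^{d-1}|yF'(x)|,\ |yF'(x)|^d\bigr\}.
\]
After integration in $y$, it remains to show that
\[
\int_\R|F'|^{2+2\varsigma}|F|^{2d-2\varsigma}\,dx\le CL^{2d}[F']_\R^2 .
\]
Since $d<\varsigma$, we may treat each real component separately and assume that $F$ is real. Let $I$ be a component of $\{F'\ne0\}$ and let $m_I=\max_I|F'|$. There is a subinterval, of length $l$ say, on which $|F'|\ge m_I/2$ and at whose endpoints $|F'|$ equals $m_I$ and $m_I/2$. Then $m_Il\le4L$, and Morrey's inequality gives $m_I\le Cl^{\varsigma-\frac12}[F']_I$. Hence $m_I^{1+2\varsigma}\le CL^{2\varsigma-1}[F']_I^2$. As $F$ is monotone on $I$,
\[
\int_I|F'|^{2+2\varsigma}|F|^{2d-2\varsigma}\,dx\le m_I^{1+2\varsigma}\int_{-L}^L|y|^{2d-2\varsigma}\,dy\le CL^{2d}[F']_I^2 .
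\]
Summing over $I$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:small}
There is $\delta_0>0$ with the following property. If
\[
\norm{\psi_0}_{H^s}\le\delta\le\delta_0,\qquad \norm W_{W^{2,\infty}}\,\delta^{q-2}\,T^{\frac{(4-q)_+}2}\le\delta_0,
\]
then \eqref{eq:W} has a solution $\psi\in C([0,T];H^s)$ with $\psi(0)=\psi_0$ and $\norm{\psi(t)}_{H^s}\le2\delta$.
\end{lemma}

\begin{proof}
We use the endpoint estimate $\norm{e^{-itH_0}\psi_0}_{L^2(\R;L^\infty)}\le C_0\norm{\psi_0}_{H^s}$, valid for $s>1$ \cite{MNO}; see also \cite[Sections 1 and 2]{BH}. The set of functions on $[0,T]\times\R^3$ with $\norm\psi_{L^\infty H^s}\le2\delta$ and $\norm\psi_{L^2L^\infty}\le2C_0\delta$ is complete for the $L^\infty L^2$ distance. On this set, H\"older's inequality and the embedding $H^s\subset L^\infty$ give
\[
\int_0^T\norm{\psi(t)}_\infty^{q-2}\,dt\le C\delta^{q-2}T^{\frac{(4-q)_+}2}.
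\]
By Lemma~\ref{lem:comp}, the Duhamel map preserves the set and takes values in $C([0,T];H^s)$. It is a contraction because $|Dg(\xi)|\le C|\xi|^{q-2}$ for $|\xi|\le1$.
\end{proof}

\subsection{The main proposition}
Fix $2<q<4-2b$, an integer $k\ge2$, and numbers
\[
0<s\le1,\qquad K>0,\qquad 0<\sigma\le1,\qquad 0<r<r_q-\tfrac\sigma2 .
\]
From now on $T$ is sufficiently large, constants are independent of $T$, and
\[
\ell=\log T,\qquad h=T^\sigma .
\]
We translate the coordinates so that the singularity of the weight lies at $x_T=T\ell^2e_1$. Thus $W(x)=|x-x_T|^{-b}$, and
\[
W=W_0\bigl(1+O(\ell^{-2})\bigr)\quad\text{for }|x|\le30T,\qquad W_0=(T\ell^2)^{-b}.
\]
Let $\widetilde W$ be $W$ multiplied by a fixed smooth function of $x/T$ that equals $1$ for $|x|\le20T$ and $0$ for $|x|\ge30T$. Define the cones
\[
\K_j=\{(t,x):0\le t\le T,\ |x-Te_3|\le T+jh-t\},
\]
and let $B_T$ be the base of $\K_9$. Its distance from $x_T$ is greater than $T$.

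\begin{proposition}\label{prop:main}
There are $N>0$ and functions $\phi_T\in C_c^\infty(B_T;\C^4)$ with $\norm{\phi_T}_{H^k}\le T^{-r}$ such that the following holds. Whenever $\norm{\psi_0-\phi_T}_{H^2(B_T)}\le T^{-N}$, there is $\psi^\sharp\in C([0,T];H^1\cap L^\infty)$ such that
\begin{itemize}
\item[\rm(a)] $\psi^\sharp$ solves \eqref{eq:W} in $\K_8$, equals $\psi_0$ on the base of $\K_8$, and satisfies $\inf_{\K_8}S(\psi^\sharp)>0$;
\item[\rm(b)] $\norm{\psi^\sharp(t)}_{L^2\cap L^\infty}\le T^{-r}$ for $0\le t\le T$;
\item[\rm(c)] every function equal to $\psi^\sharp(T)$ on $\{|x-Te_3|\le1\}$ has $H^s$ norm at least $T^K$.
\end{itemize}
If $\sigma=1$, then in addition
\begin{equation}\label{eq:tail}
\norm{\phi_T}_{H^2(|x-Te_3|>5T)}\le T^{-r_q-\frac14}.
\end{equation}
\end{proposition}

The proof occupies the next two sections.

\section{The converging beam}\label{sec:beam}
Choose $0<\eps\le\sigma/3$ with $r<r_q-\frac{\sigma+\eps}2$, and set
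\[
R=h\ell^2,\qquad v_0=T^{\frac{\eps-\sigma}2},\qquad P=k+3+\frac5{q-2},\qquad M_0=2r_q+2P+4 .
\]
Then
\begin{equation}\label{eq:scales}
v_0\le T^{-\eps},\qquad Rv_0^2\ge T^\eps .
\end{equation}
Let $G\ge1$ be arbitrary. It will be essential that $M_0$ does not depend on $G$. Put $\gamma=G\ell/T$, so that $e^{\gamma T}=T^G$, and fix $\rho\in(0,1)$ such that
\begin{equation}\label{eq:rho}
(\rho+\rho^{-1})G\le2G+\tfrac12 .
\end{equation}
Let $(\iota,S_0)=(1,1+\rho^2)$ if $J=I_4$, and $(\iota,S_0)=(0,1-\rho^2)$ if $J=\beta$. Define $\eta$, $V_0$ and $\Omega$ by
\begin{equation}\label{eq:eta}
\frac{q-2}2W_0\eta^{q-2}S_0^{\frac{q-4}2}=\frac\gamma\rho,\qquad
V_0=W_0(\eta^2S_0)^{\frac{q-2}2},\qquad
\Omega=\iota V_0+\frac{1+\rho^2}{2\rho}\gamma .
\end{equation}
Then $T^{-r_q-\frac12}\le\eta\le\ell^CT^{-r_q-\frac12}$ and $V_0,\Omega=O(\ell/T)$. The amplification will take place in the tube
\[
\mathcal T=\{(t,x):0\le t\le T,\ |x-te_3|\le1\}\subset\K_8 .
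\]

\begin{proposition}\label{prop:beam}
For every $G\ge1$ and $N>0$ there is $U\in C^\infty(\K_9;\C^4)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $|\partial^n(\D U+Wg(U))|\le T^{-N-2}$ for $n\le2$.
\item[\rm(ii)] $S(U)\ge T^{-M_0}$, and $|\partial^nU|\le\ell^C\eta$ for $n\le k$. The $H^k$ norm of $U$ on each time section of $\K_9$ is $o(T^{-r})$, uniformly in $t$. If $\sigma=1$, the $H^k$ norm of $U(0)$ on $B_T\cap\{|x-Te_3|>5T\}$ is at most $\ell^C\eta$.
\item[\rm(iii)] The real-linear map $\B=W\,Dg(U)$ satisfies
\[
|\ip{i\B\xi}\xi|\le(2\gamma+\ell/T)|\xi|^2 .
\]
Moreover, $|\partial^n\B|\le C_n$ in $\K_9$ for $n\le2$, and in $\mathcal T$ for all $n$.
\item[\rm(iv)] In $\mathcal T$, with $\mathbf d(t)=e^{i\Omega t}(e^{-it},0,\rho e^{it},0)^{\mathsf T}$,
\[
\B\xi=V_0J\xi+\frac{2\gamma}\rho\ip{\mathbf d(t)}\xi\,\mathbf d(t)+O\Bigl(\frac{|\xi|}{T\ell}\Bigr).
\]
\end{itemize}
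\end{proposition}

\subsection{Coordinates and symbol classes}
Write $x=(y,z)\in\R^2\times\R$, and define
\[
\tau=R+z-t,\qquad v=\frac y\tau,\qquad \zeta=z+\frac{|y|^2}{2\tau},\qquad
\Phi=t+\frac{|y|^2}{2\tau}=R+\zeta-\tau .
\]
In $\K_9$ we have $t-z\le9h$, $|z|\le11T$, and
\[
|y|^2\le(9h+z-t)(2T+9h-t-z)\le20T\tau .
\]
Hence $\tau\ge R-9h$ in $\K_9$, and $\K_9$ is contained in
\[
\mathcal U=\{R/2\le\tau\le R+11T,\ |v|^2\le T,\ |\zeta|\le21T\}.
\]
By the chain rule,
\begin{equation}\label{eq:chain}
\partial_t=-\partial_\tau+\frac{v\cdot\nabla_v}\tau+\frac{|v|^2}2\partial_\zeta,\qquad
\partial_t+\partial_z=\partial_\zeta,\qquad
\nabla_y=\frac{\nabla_v}\tau+v\,\partial_\zeta .
\end{equation}
It follows that $\partial_t\Phi=1+\frac12|v|^2$, $\nabla\Phi=(v,-\frac12|v|^2)$, and
\[
\tau\,\Box\,\tau^{-1}=-\mathcal Q,\qquad \mathcal Q=2\partial_\tau\partial_\zeta+\partial_\zeta^2+\tau^{-2}\Delta_v .
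\]

Let $\lambda=\eta R/\tau$. We look for $U=\D'(\lambda A|_{\vartheta=\Phi})$, where the profile $A(\vartheta,\tau,v,\zeta)\in\C^4$ is $2\pi$-periodic in $\vartheta$. Then $U=\lambda\,\mathcal EA|_{\vartheta=\Phi}$, with
\[
\mathcal E=i\bigl(1+\tfrac12|v|^2-\alpha\cdot\nabla\Phi\bigr)\partial_\vartheta+\beta+\tau(i\partial_t-i\alpha\cdot\nabla)\tau^{-1}.
\]
The last term acts on $(\tau,v,\zeta)$ through \eqref{eq:chain}. Replacing $\partial_\tau$ by $\partial_\tau-\partial_\vartheta$ and $\partial_\zeta$ by $\partial_\zeta+\partial_\vartheta$ in $\mathcal Q$, we find
\begin{equation}\label{eq:residual}
\D U+\widetilde Wg(U)=-\lambda\,\mathcal F(A)|_{\vartheta=\Phi},
\end{equation}
where
\[
\mathcal F(A)=(\partial_\vartheta^2+1)A-2\partial_\vartheta\partial_\tau A-\mathcal QA-\mathcal N(A),\qquad
\mathcal N(A)=\lambda^{-1}\widetilde Wg(\lambda\mathcal EA).
\]

Given a positive function $\mathfrak m$ on $\mathcal U$, we write $F=\OO(\mathfrak m)$ if
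\[
|Z_1\cdots Z_nF|\le C_n\ell^{C_n}\mathfrak m\quad\text{for all }n\ge0\text{ and }
Z_i\in\{\partial_\vartheta,\ \tau\partial_\tau,\ v_0\partial_{v_1},\ v_0\partial_{v_2},\ T\partial_\zeta\}.
\]
We call $\{|v|\le3v_0\}$ the \emph{inner region} and its complement in $\mathcal U$ the \emph{outer region}, and we write $\jv^2=1+|v|^2$. These classes respect products. The following rules follow from the chain rule, \eqref{eq:scales}, and the bound $\tau\le2T\ell^2$.
\begin{itemize}
\item[(R1)] If $F=\OO(\mathfrak m)$ and $F\ge c\,\mathfrak m$ with $c>0$, then $F^\kappa=\OO(\mathfrak m^\kappa)$ for $\kappa\in\R$.
\item[(R2)] $\OO(\mathfrak m/T)\subset\OO(\mathfrak m/\tau)$. If $\mathfrak m$ is independent of $\tau$, then $\int_R^\tau\cdot\,d\tau'$ maps $\OO(\mathfrak m/\tau)$ into $\OO(\mathfrak m)$.
\item[(R3)] $\mathcal Q$ maps $\OO(\mathfrak m)$ into $\OO(T^{-\eps}\mathfrak m/\tau)$.
\item[(R4)] $\mathcal E$ maps $\OO(\mathfrak m)$ into $\OO(\jv^2\mathfrak m)$. The same holds for the action on profiles of a derivative in $(t,x)$. In the inner region, $\mathcal E-(i\partial_\vartheta+\beta)$ maps $\OO(\mathfrak m)$ into $\OO(T^{-\eps}\mathfrak m)$.
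\end{itemize}
On the support of $\widetilde W$ in $\mathcal U$, both $y=\tau v$ and $\tau|v|^2=2(\zeta-z)$ are $O(T)$. Hence $x/T=\OO(1)$ there, and $\widetilde W=\OO(T^{-b})$. By \eqref{eq:eta},
\begin{equation}\label{eq:Wlambda}
\widetilde W\lambda^{q-2}=\OO(T^{-1}).
\end{equation}

\subsection{The profile}
Fix $\omega_0\in C^\infty(\R^3;[0,1])$ that equals $0$ in the ball of radius $2$ and $1$ outside the ball of radius $3$. Put
\[
\omega=\omega_0\Bigl(\frac v{v_0},\frac\zeta T\Bigr),\qquad a=T^{-P\omega},\qquad \tilde a=\frac a{\jv^2},\qquad
\mathbf c=J\bigl(1,0,\rho(1-\omega),0\bigr)^{\mathsf T}.
\]
The envelope $a$ falls from $1$ to $T^{-P}$ but does not vanish, and $S(\mathbf c)\ge1-\rho^2$. This keeps the beam in the set where $g$ is smooth. Define
\[
V=\widetilde Wf\bigl(\lambda^2a^2S(\mathbf c)\bigr),\qquad
\Theta=-\int_R^\tau V\,d\tau',\qquad
\Gamma=e^{i(1-\omega)\Omega\zeta}e^{i\Theta J},
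\]
\[
\Psi_0=a\Gamma\mathbf c,\qquad A_0=\tfrac12\beta e^{-i\beta\vartheta}\Psi_0,\qquad \B_0=\widetilde W\,Dg(\lambda\Psi_0).
\]
We have $a=\OO(a)$. By \eqref{eq:Wlambda}, $V$ and $\B_0$ are $\OO(T^{-1}a^{q-2})$, so $\Theta=\OO(a^{q-2})$ and $\Gamma=\OO(1)$. Also $i\partial_\tau\Gamma=VJ\Gamma$.

If $A'=\frac12\beta(e^{-i\beta\vartheta}\Psi_1-e^{i\beta\vartheta}\Psi_2)$ with $\Psi_1,\Psi_2$ independent of $\vartheta$, then $(\partial_\vartheta^2+1)A'=0$ and
\begin{equation}\label{eq:algebra}
(i\partial_\vartheta+\beta)A'=e^{-i\beta\vartheta}\Psi_1,\qquad
-2\partial_\vartheta\partial_\tau A'=ie^{-i\beta\vartheta}\partial_\tau\Psi_1+ie^{i\beta\vartheta}\partial_\tau\Psi_2 .
\end{equation}
We call a profile $A$ \emph{admissible} if $A-A_0=\OO(T^{-\eps}\tilde a)$.

\begin{lemma}\label{lem:admissible}
Let $A$ be admissible. Then $\mathcal EA=\OO(a\jv^2)$ and $S(\mathcal EA)\ge ca^2$ for some $c>0$. In the inner region,
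\begin{align}
\mathcal EA&=e^{-i\beta\vartheta}\Psi_0+\OO(T^{-\eps}a),\label{eq:in1}\\
\mathcal N(A)&=e^{-i\beta\vartheta}VJ\Psi_0+\OO(T^{-1-\eps}a),\label{eq:in2}\\
\widetilde W\,Dg(\lambda\mathcal EA)&=e^{-i\beta\vartheta}\B_0e^{i\beta\vartheta}+\OO(T^{-1-\eps}).\label{eq:in3}
\end{align}
In the outer region,
\begin{equation}\label{eq:out}
\mathcal N(A)=\OO(T^{-2}\tilde a),\qquad \widetilde W\,Dg(\lambda\mathcal EA)=\OO(T^{-4}).
\end{equation}
\end{lemma}

\begin{proof}
The first bound and \eqref{eq:in1} follow from (R4) and \eqref{eq:algebra}. In the inner region we deduce $S(\mathcal EA)=a^2S(\mathbf c)(1+\OO(T^{-\eps}))$. Then \eqref{eq:in2} and \eqref{eq:in3} follow from \eqref{eq:Dg}, \eqref{eq:Wlambda} and (R1).

In the outer region, $\mathbf c=(1,0,0,0)^{\mathsf T}$, the envelope $a$ is constant, and $a^{q-2}\le T^{-5}$. Thus
\begin{equation}\label{eq:A0out}
A_0=\tfrac12ae^{-i\vartheta}\mathbf c+\OO(T^{-4}\tilde a),
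\end{equation}
and
\[
\mathcal EA=ae^{-i\vartheta}\mathbf n+\OO(T^{-\eps}a),\qquad
\mathbf n=\tfrac12\bigl(2+\tfrac12|v|^2-\alpha\cdot\nabla\Phi\bigr)\mathbf c .
\]
A direct computation gives
\[
\ip{\beta\mathbf n}{\mathbf n}=1+\tfrac14|v|^2,\qquad |\mathbf n|^2=\bigl(1+\tfrac12|v|^2\bigr)\bigl(1+\tfrac14|v|^2\bigr).
\]
For both choices of $J$, we obtain $S(\mathcal EA)=a^2S(\mathbf n)(1+\OO(T^{-\eps}))$, with $1\le S(\mathbf n)\le\jv^4$. Since $q<4$, rule (R1) shows that $\widetilde Wf(S(\lambda\mathcal EA))$ and $\widetilde W\,Dg(\lambda\mathcal EA)$ are $\OO(T^{-1}a^{q-2}\jv^4)$. As $\jv^2\le2T$, this proves \eqref{eq:out}.
\end{proof}

\begin{lemma}\label{lem:iteration}
For each $j\ge1$ there is an admissible $A$ such that $\mathcal F(A)$ belongs to $\mathcal R_j:=\OO(T^{-j\eps}\tilde a/\tau)$.
\end{lemma}

\begin{proof}
By \eqref{eq:algebra},
\[
\mathcal F(A_0)=e^{-i\beta\vartheta}VJ\Psi_0-\mathcal N(A_0)-\mathcal QA_0 .
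\]
In the inner region this belongs to $\mathcal R_1$ by \eqref{eq:in2} and (R3). In the outer region each of the three terms does, by \eqref{eq:out} and \eqref{eq:A0out}.

Suppose that $A$ is admissible and $\mathcal F(A)\in\mathcal R_j$. Separating the Fourier modes $e^{\pm i\vartheta}$, and then the upper and lower components, we write
\[
-\mathcal F(A)=e^{-i\beta\vartheta}F_1+e^{i\beta\vartheta}F_2+F_3 .
\]
Here $F_1,F_2$ are independent of $\vartheta$, the modes $\pm1$ of $F_3$ vanish, and all three belong to $\mathcal R_j$. Let $A_3=(\partial_\vartheta^2+1)^{-1}F_3\in\mathcal R_j$. Define $\Psi_1,\Psi_2$ by
\[
i\partial_\tau\Psi_1-\B_0\Psi_1=F_1,\qquad i\partial_\tau\Psi_2=F_2,\qquad \Psi_1=\Psi_2=0\ \text{ at }\tau=R .
\]
We claim that both are $\OO(T^{-j\eps}\tilde a)$. For $\Psi_2$ this is (R2). For $\Psi_1$, put $\Psi_1=\Gamma\Xi$. By \eqref{eq:Dg},
\[
\partial_\tau\Xi=-V_1\Sigma\,\Xi-i\Gamma^{-1}F_1,\qquad \Sigma\xi=\ip{J\mathbf c}\xi\,iJ\mathbf c,
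\]
where $V_1=2\widetilde W\lambda^2a^2f'(\lambda^2a^2S(\mathbf c))=\OO(T^{-1})$. The map $\Sigma$ is independent of $\tau$ and satisfies $\Sigma^2=0$. With $\Theta_1=\int_R^\tau V_1\,d\tau'=\OO(1)$, we therefore have
\[
\Xi=(I-\Theta_1\Sigma)\int_R^\tau(I+\Theta_1\Sigma)(-i\Gamma^{-1}F_1)\,d\tau',
\]
and the claim follows from (R2).

Set $A'=\frac12\beta(e^{-i\beta\vartheta}\Psi_1-e^{i\beta\vartheta}\Psi_2)+A_3$. The profiles $A+\kappa A'$, $0\le\kappa\le1$, are admissible with uniform bounds, and
\[
\mathcal N(A+A')-\mathcal N(A)=\int_0^1\widetilde W\,Dg\bigl(\lambda\mathcal E(A+\kappa A')\bigr)\mathcal EA'\,d\kappa .
\]
In the inner region $\mathcal EA'=e^{-i\beta\vartheta}\Psi_1+\OO(T^{-(j+1)\eps}a)$. By \eqref{eq:in3}, the integral equals $e^{-i\beta\vartheta}\B_0\Psi_1$ modulo $\mathcal R_{j+1}$. In the outer region both expressions belong to $\mathcal R_{j+1}$, by \eqref{eq:out} and $\B_0=\OO(T^{-6})$. Using \eqref{eq:algebra}, we conclude that
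\[
\mathcal F(A+A')=-2\partial_\vartheta\partial_\tau A_3-\mathcal QA'\quad\text{modulo }\mathcal R_{j+1}.
\]
The two remaining terms belong to $\mathcal R_{j+1}$, by $\tau\ge T^\eps$ and (R3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:beam}]
Take $A$ from Lemma~\ref{lem:iteration} with $j$ large. Since $\widetilde W=W$ in $\K_9$, property (i) follows from \eqref{eq:residual} and (R4).

Lemma~\ref{lem:admissible} and the bound $\lambda\ge\eta/T$ give
\[
S(U)\ge c\lambda^2a^2\ge T^{-M_0},\qquad |\partial^nU|\le\ell^C\lambda a\jv^{2n+2}.
\]
In the inner region $|y|\le3v_0\tau$, so its contribution to the squared $H^k$ norm is at most
\[
\ell^C\eta^2R^2v_0^2T\le\ell^{C'}T^{-2r_q+\sigma+\eps}=o(T^{-2r}).
\]
The set $\{\omega=1\}$ contains the outer region. On this set $|\partial^nU|\le\ell^C\eta T^{-2}$ for $n\le k$, so it contributes at most $\ell^C\eta$ to the $H^k$ norm. Where $\omega<1$, we have $|y|=o(T)$ and $|z|\le3T+o(T)$, and hence $|x-Te_3|\le5T$. This proves (ii).

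The derivative bounds in (iii) follow from \eqref{eq:in3}, \eqref{eq:out} and (R4). The first inequality in (iii) holds in the outer region by \eqref{eq:out}. In the inner region, \eqref{eq:in1} gives
\[
W|f'(S(U))|\,|U|^2=(1+o(1))\frac{q-2}2W_0(\lambda a)^{q-2}S(\mathbf c)^{\frac{q-4}2}|\mathbf c|^2 .
\]
In $\K_9$ we have $\lambda a\le(1+o(1))\eta$. Since $2<q<4$, the factor $S(\mathbf c)^{(q-4)/2}|\mathbf c|^2$ is largest when $\omega=0$, for both choices of $J$. By \eqref{eq:eta}, the displayed quantity is at most $(1+o(1))(\rho+\rho^{-1})\gamma$. Now \eqref{eq:sym} and \eqref{eq:rho} give (iii).

In $\mathcal T$ we have $|\tau-R|\le1$, $|v|\le2/R=o(v_0)$, $\zeta=t+O(1)$ and $\Phi=t+O(1/R)$. Thus $\mathcal T$ lies in the inner region, with $\omega=0$ and $|\Theta|\le\ell^C/T$. By \eqref{eq:in1}, $JU=\eta(\mathbf d(t)+O(\ell^{-2}))$. Substitution into \eqref{eq:Dg} proves (iv).
\end{proof}

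\section{Amplification along a light ray}\label{sec:amp}
We now choose the remaining parameters, in this order:
\[
M=4M_0+9,\qquad \Lambda=T^{\frac{M+K+1}s},\qquad G=\frac{k(M+K+1)}s,\qquad N=2(M+G).
\]
Thus $\Lambda^k=T^G$ and $\Lambda\ge T^{M+1}\ge T^4$. Let $U$ and $\B$ be given by Proposition~\ref{prop:beam}. The amplitude of the high-frequency wave will be
\[
\mathsf p(t)=T^{-M-G}e^{\gamma t},\qquad\text{so that}\quad \mathsf p(0)^2=T^{-N},\quad \mathsf p(T)=T^{-M}.
\]
Let $\Pi_\pm=\frac12(I_4\pm\alpha_3)$ and $\mathbf e=2^{-\frac12}(1,0,1,0)^{\mathsf T}\in\operatorname{Ran}\Pi_+$. The anticommutation relations give
\[
\Pi_+\D\Pi_+=i(\partial_t+\partial_z)\Pi_+,\qquad \Pi_+J\Pi_+=\iota\Pi_+ .
\]

\subsection{The linearized equation}

\begin{lemma}\label{lem:ode}
For $|x'|\le1$, let $\mathcal S(t,t')$ be the propagator of $\dot w=i\Pi_+\B(t,x'+te_3)w$ on $\operatorname{Ran}\Pi_+$. Uniformly in $x'$ and $0\le t'\le t\le T$,
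\[
|\mathcal S(t,t')|\le Ce^{\gamma(t-t')},\qquad
\mathcal S(t,0)(e^{i\pi/4}\mathbf e)=e^{\gamma t}\bigl(e^{i\Omega t+i\pi/4}\mathbf e+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Complete $\mathbf e$ to a unitary basis $\mathbf e,\mathbf e'$ of $\operatorname{Ran}\Pi_+$, and write $w=e^{i\Omega t}(Y_1\mathbf e+Y_2\mathbf e')$. We have $\Pi_+\mathbf d=e^{i\Omega t}d(t)\mathbf e$, where $d(t)=2^{-\frac12}(e^{-it}+\rho e^{it})$. By Proposition~\ref{prop:beam}(iv), up to errors $O(|Y|/(T\ell))$,
\[
\dot Y_1=i\Bigl(\iota V_0-\Omega+\frac\gamma\rho|d|^2\Bigr)Y_1+i\frac\gamma\rho d^2\,\overline{Y_1},\qquad
\dot Y_2=i(\iota V_0-\Omega)Y_2 .
\]
The mean values of $|d|^2$ and $d^2$ are $\frac12(1+\rho^2)$ and $\rho$. By the choice of $\Omega$, the averaged system $\dot Y=\mathsf AY$ is
\[
\dot Y_1=i\gamma\overline{Y_1},\qquad \dot Y_2=i(\iota V_0-\Omega)Y_2 .
\]
The orthogonal directions $Y_1=e^{\pm i\pi/4}$ have eigenvalues $\pm\gamma$. Hence $|e^{t\mathsf A}|=e^{\gamma t}$ for $t\ge0$, and $|\mathsf A|\le C\gamma$.

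The oscillating part of the coefficient matrix has the form $\gamma\dot{\mathsf P}(t)$, with $\mathsf P$ periodic and independent of $T$. The substitution $Y=(I+\gamma\mathsf P)\widetilde Y$ gives
\[
\frac{d\widetilde Y}{dt}=\Bigl(\mathsf A+O\bigl(\gamma^2+(T\ell)^{-1}\bigr)\Bigr)\widetilde Y .
\]
The error has integral $O(\ell^{-1})$ over $[0,T]$. By Duhamel's formula and Gronwall's inequality, the propagator of this system is $e^{(t-t')\mathsf A}+O(\ell^{-1}e^{\gamma(t-t')})$. Both assertions follow.
\end{proof}

We introduce a variable $\theta\in\mathbb T=\R/2\pi\mathbb Z$, to be replaced later by $\Lambda(z-t)$. Under this substitution $\D$ corresponds to
\[
\D_\Lambda=\D-2i\Lambda\Pi_-\partial_\theta .
\]
We work in $X=H^1(\mathbb T;H^2(\R^3;\C^4))$. The equation $\D_\Lambda w=0$ defines a unitary group on $X$ and on $L^2(\R^3\times\mathbb T)$. Fix a nonzero real function $\chi_0\in C_c^\infty(\{|x|<1\})$.

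\begin{lemma}\label{lem:wkb}
There is a smooth function $w(t,x,\theta)$, supported in $\mathcal T\times\mathbb T$, such that
\[
|\partial^n\partial_\theta^lw|\le C_nT^n\mathsf p(t),\qquad \norm{(\D_\Lambda+\B)w(t)}_X\le T^{-N},
\]
and, uniformly,
\[
w=\mathsf p(t)\bigl(\chi_0(x-te_3)\cos\theta\;e^{i\Omega t+i\pi/4}\mathbf e+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Put $\mathcal L=\D+\B$. We define functions $w_j$, each a combination of $\cos\theta$ and $\sin\theta$, by
\[
\Pi_-w_0=0,\qquad 2i\partial_\theta\Pi_-w_{j+1}=\Pi_-\mathcal Lw_j,\qquad \Pi_+\mathcal Lw_j=0 .
\]
The last condition is the transport equation
\begin{equation}\label{eq:transport}
\bigl(i(\partial_t+\partial_z)+\Pi_+\B\bigr)\Pi_+w_j=-\Pi_+\mathcal L\Pi_-w_j .
\end{equation}
We solve it with $w_0(0)=\chi_0\cos\theta\,e^{i\pi/4}\mathbf e$ and $\Pi_+w_j(0)=0$ for $j\ge1$. All $w_j$ are supported in $\mathcal T\times\mathbb T$. We claim that
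\[
|\partial^nw_j|\le C_{n,j}T^{n+3j}e^{\gamma t}.
\]
We argue by induction on $j$, and for each $j$ on $n$. For $j\ge1$, the bound on $w_{j-1}$ gives $|\partial^n\Pi_-w_j|\le CT^{n+3j-2}e^{\gamma t}$. Apply a spatial derivative of order $n$ to \eqref{eq:transport}. The source and the commutator with $\B$ are then bounded by $CT^{n+3j-1}e^{\gamma t}$. By Lemma~\ref{lem:ode}, integration along the ray costs a factor $CT$. Time derivatives are recovered from \eqref{eq:transport}. This proves the claim.

Set $w=\mathsf p(0)\sum_{j=0}^{j_0}\Lambda^{-j}w_j$ with $j_0\ge N+4$. The recursion gives
\[
(\D_\Lambda+\B)w=\mathsf p(0)\Lambda^{-j_0}\mathcal Lw_{j_0}.
\]
Since $\Lambda\ge T^4$, its norm in $X$ is at most $CT^{3-j_0}$. The other assertions follow from the claim and Lemma~\ref{lem:ode}.
\end{proof}

\subsection{An exact solution}
The quadratic error generated by $w$ grows like $e^{2\gamma t}$. By Proposition~\ref{prop:beam}(iii), no solution of the linearized equation grows faster than this, apart from a power of $T$ that is independent of $G$. We can therefore correct $U+w$ in one step.

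Let $\chi(t,x)=\chi_1((|x-Te_3|+t-T)/h)$, where $\chi_1\in C^\infty(\R;[0,1])$ equals $1$ on $(-\infty,8]$ and $0$ on $[\frac{17}2,\infty)$. Then $\chi=1$ in $\K_8$, it is supported in $\K_9$, and its derivatives are bounded. Put
\[
\mathcal H(\xi)=\chi W\bigl(g(U+\xi)-g(U)-Dg(U)\xi\bigr).
\]

\begin{lemma}\label{lem:exact}
If $\norm{E_0}_X\le CT^{-N}$, then the problem
\begin{equation}\label{eq:E}
(\D_\Lambda+\chi\B)E=-\mathcal H(w+E)-\chi\bigl(\D U+Wg(U)\bigr)-(\D_\Lambda+\B)w,\qquad E(0)=E_0,
\end{equation}
has a solution $E\in C([0,T];X)$ with $\norm{E(t)}_X\le C'T^{-1}\mathsf p(t)$.
\end{lemma}

\begin{proof}
If $|\xi|\le\frac18T^{-M_0}$, then $S(U+\xi)\ge\frac12T^{-M_0}$, and so $|D^jg(U+\xi)|\le C_jT^{jM_0}$. We express $\mathcal H(\xi)$ and $\partial_\theta\mathcal H(\xi)$ through $D^2g$ by Taylor's formula. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ then give, for each $\theta$,
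\[
\norm{\mathcal H(\xi)}_{H^2}+\norm{\partial_\theta\mathcal H(\xi)}_{H^2}
\le CT^{4M_0}\norm\xi_{H^2}\bigl(\norm\xi_{H^2}+\norm{\partial_\theta\xi}_{H^2}\bigr),
\]
provided $\norm\xi_X\le T^{-M_0-1}$. Since $X\subset L^\infty(\mathbb T;H^2)$, it follows that on this ball
\begin{equation}\label{eq:quad}
\norm{\mathcal H(\xi)}_X\le CT^{4M_0}\norm\xi_X^2 .
\end{equation}
In the same way, $\mathcal H$ is Lipschitz on the ball. Hence \eqref{eq:E} has a local solution, which continues as long as $\norm{w+E}_X\le\frac12T^{-M_0-1}$.

Suppose that $(\D_\Lambda+\chi\B)E=F$. By Proposition~\ref{prop:beam}(iii), the norm in $L^2(\R^3\times\mathbb T)$ satisfies
\[
\frac d{dt}\norm E_2\le(2\gamma+\ell/T)\norm E_2+\norm F_2 .
\]
The operator commutes with $\partial_\theta$. Its commutators with derivatives in $x$ of order at most two have bounded coefficients and are of lower order. We estimate the derivatives of order $0$, $1$ and $2$ in turn, losing a factor $CT$ at each of the last two steps. Since $e^{\ell t/T}\le T$, we obtain
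\begin{equation}\label{eq:energy}
\norm{E(t)}_X\le CT^3\Bigl(e^{2\gamma t}\norm{E(0)}_X+\int_0^te^{2\gamma(t-t')}\norm{F(t')}_X\,dt'\Bigr).
\end{equation}

Assume that $\norm{E(t)}_X\le\mathsf p(t)$ on an interval $[0,t_1]$. Then
\[
\norm{w+E}_X\le CT^2\mathsf p(t)\le\tfrac12T^{-M_0-1}.
\]
By \eqref{eq:quad}, Proposition~\ref{prop:beam}(i) and Lemma~\ref{lem:wkb}, the right-hand side of \eqref{eq:E} has norm at most $CT^{4M_0+4}\mathsf p(t)^2$. Thus \eqref{eq:energy} yields
\[
\norm{E(t)}_X\le CT^{4M_0+8}\mathsf p(t)^2\le CT^{-1}\mathsf p(t)\qquad\text{on }[0,t_1].
\]
A continuity argument extends the solution and this bound to $[0,T]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Define
\[
\phi_T(x)=(\chi U)(0,x)+w(0,x,\Lambda z).
\]
The second term is supported in the unit ball, and its $H^k$ norm is at most $C\Lambda^k\mathsf p(0)=CT^{-M}$. The bound $\norm{\phi_T}_{H^k}\le T^{-r}$ and \eqref{eq:tail} now follow from Proposition~\ref{prop:beam}(ii).

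Given $\psi_0$, apply Lemma~\ref{lem:exact} with $E_0=\chi(0)(\psi_0-\phi_T)$, which does not depend on $\theta$. Set
\[
\psi^\sharp(t,x)=(\chi U)(t,x)+(w+E)\bigl(t,x,\Lambda(z-t)\bigr).
\]
By the Sobolev embedding in $\theta$, restriction to $\theta=\Lambda(z-t)$ is bounded from $X$ to $L^2\cap L^\infty$, uniformly in $\Lambda$. For fixed $\Lambda$ it is also bounded into $H^1$, since the trace of $\partial_\theta E$ is controlled by the Sobolev embedding in $z$. The restriction carries $\D_\Lambda$ to $\D$, first for smooth functions and then by density. Hence $\psi^\sharp\in C([0,T];H^1\cap L^\infty)$, and (b) holds. Where $\chi=1$, equation \eqref{eq:E} says that $\psi^\sharp$ solves \eqref{eq:W}. There we also have $\psi^\sharp(0)=\psi_0$ and $S(\psi^\sharp)\ge\frac12T^{-M_0}$. This proves (a).

To prove (c), we test against
\[
\Upsilon(x)=\chi_0(x-Te_3)\cos\bigl(\Lambda(z-T)\bigr)\,e^{i\Omega T+i\pi/4}\mathbf e .
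\]
We have $\norm\Upsilon_2^2\to\frac12\norm{\chi_0}_2^2$ and $\norm\Upsilon_{H^{-s}}\le C\Lambda^{-s}$. On the support of $\Upsilon$, Lemmas~\ref{lem:wkb} and~\ref{lem:exact} give
\[
\psi^\sharp(T)=U(T)+T^{-M}\bigl(\Upsilon+o(1)\bigr).
\]
An integration by parts in $z$ shows that $\int\ip{U(T)}\Upsilon\,dx=O(\Lambda^{-1})=o(T^{-M})$. Therefore $\int\ip{\psi^\sharp(T)}\Upsilon\,dx\ge cT^{-M}$. By duality, any function equal to $\psi^\sharp(T)$ on the support of $\Upsilon$ has $H^s$ norm at least $c\Lambda^sT^{-M}=cT^{K+1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}
We may assume that $s\le1$. We continue to use the translated coordinates, in which the standing wave has profile $u_T(x)=u(x-x_T)$.

\begin{proof}[Proof of part {\rm(i)}]
Choose $\sigma\in(0,1]$ with $r<r_q-\frac\sigma2$, and take $N$ and $\phi_T$ from Proposition~\ref{prop:main}. By Lemma~\ref{lem:decay}, $\norm{u_T}_{H^2(B_T)}\le T^{-N}$ for large $T$. The proposition therefore applies to $\psi_0=u_T+\phi_T$. By (a) and Lemma~\ref{lem:unique}, every solution with this datum equals $\psi^\sharp$ in $\K_8$. The conclusion follows from (c).
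\end{proof}

The same argument applies to the datum $c_Tu_T+\phi_T$ with $c_T\to1$. If $u\ne0$, we can choose $c_T$ so that this datum has the same mass as $u$. The instability in $H^{\frac12}$ thus persists under the mass constraint.

\begin{proof}[Proof of part {\rm(ii)}]
Apply Proposition~\ref{prop:main} with $\sigma=1$ and with some $r'\in(r,r_q-\frac12)$ in place of $r$. Put $\psi_0=u_T+\phi_T$ and $d(x)=|x-Te_3|$. Then $\psi^\sharp$ is a solution in $\{d\le9T-t\}$, and $\phi_T$ vanishes for $d\ge10T$.

Let $\chi_2$ be a fixed smooth function of $d/T$ that equals $1$ for $6T\le d\le14T$ and is supported in $\{5T<d<15T\}$. By \eqref{eq:tail} and Lemma~\ref{lem:decay},
\[
\norm{\chi_2\psi_0}_{H^2}\le\delta:=CT^{-r_q-\frac14}.
\]
Since $(q-2)r_q=\frac{4-q}2-b$, we have
\[
\norm{\widetilde W}_{W^{2,\infty}}\,\delta^{q-2}\,T^{\frac{4-q}2}\le CT^{-\frac{q-2}4}\to0 .
\]
Lemma~\ref{lem:small} provides a solution $\psi^\flat\in C([0,T];H^1\cap L^\infty)$ of \eqref{eq:W} with weight $\widetilde W$ and datum $\chi_2\psi_0$, whose norm is $O(\delta)$.

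We have $\widetilde W=W$ for $d\le15T$. By Lemma~\ref{lem:unique}, for $0\le t\le T$,
\[
\psi^\flat=\psi^\sharp\quad\text{if }7T<d<8T,\qquad
\psi^\flat=e^{-i\mu t}u_T\quad\text{if }11T<d<13T .
\]
Consequently
\[
\psi=\begin{cases}
\psi^\sharp,&d<8T,\\
\psi^\flat,&7T<d<13T,\\
e^{-i\mu t}u_T,&d>11T,
\end{cases}
\]
is well defined. It belongs to $C([0,T];H^1\cap L^\infty)$ and solves the equation in the whole space with datum $\psi_0$. On $\{d<13T\}$, each of $\psi^\sharp$, $\psi^\flat$ and $u_T$ has norm $O(T^{-r'})$ in $L^2\cap L^\infty$. This gives the bound in (ii). The lower bound on $\norm{\psi(T)}_{H^s}$ follows as in part (i).
\end{proof}

\section{Proof of Theorems~\ref{thm:generic} and~\ref{thm:sharp}}\label{sec:proof2}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $\sigma\in(0,1]$ and $r$ with $0<r<r_q-\frac\sigma2$. For each integer $n\ge1$, apply Proposition~\ref{prop:main} with $s=1/n$ and $K=n$. This gives an exponent $N_n$ and functions $\phi_{n,T}$, defined for $T\ge T_n$. We may assume that $T_n\ge n$. We translate these functions and the balls $B_T$ back to the original coordinates, so that $B_T\subset\{|x|>T\}$. Define
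\[
\mathcal G_n=\bigcup_{T\ge T_n}\bigl\{\phi\in H^k:\norm{u+\phi-\phi_{n,T}}_{H^2(B_T)}<T^{-N_n}\bigr\}.
\]
This set is open. If $\phi\in C_c^\infty$, then Lemma~\ref{lem:decay} shows that $\phi+\phi_{n,T}\in\mathcal G_n$ for large $T$. Since $\phi_{n,T}\to0$ in $H^k$ as $T\to\infty$, the set $\mathcal G_n$ is dense. By Baire's theorem, $\mathcal G=\bigcap_n\mathcal G_n$ is a dense $G_\delta$ set.

Let $\psi$ be a solution on $[0,\infty)$ with $\psi(0)\in u+\mathcal G$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:unique}, for each $n$ there is $t_n\ge n$ such that $\norm{\psi(t_n)}_{H^{1/n}}\ge t_n^n$. This implies the assertion for all $s>0$ and $K>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We apply Lemma~\ref{lem:small} with $W=1$. If $q\ge4$, its hypothesis does not involve $T$, so $T(\delta)=\infty$ for small $\delta$. If $q<4$, it gives $T(\delta)\ge c\,\delta^{-1/r_q}$, where
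\[
\frac1{r_q}=\frac{2(q-2)}{4-q}.
\]
For the upper bound, let $0<r<r_q$. Apply Theorem~\ref{thm:main}(i) with $u=0$, $k=2$, $K=1$ and $T=\delta^{-1/r}$. For small $\delta$, the datum $\phi_T$ has $H^s$ norm at most $\delta$, and it has no solution in $C([0,T];H^s)$ of norm at most $1$. Hence $T(\delta)\le\delta^{-1/r}$. Since $r<r_q$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
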